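\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{\bf A Short Proof of the $L^2$ Convergence Rate\\ in Homogenization of Stokes Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Gu's $O(\e)$ estimate in $L^2$ for Stokes systems with bounded measurable periodic coefficients and Dirichlet data. The corrector and its stress are cut into compactly supported divergence-free pieces, which reduces the error analysis to the Poincar\'e inequality on a cube. No smoothing operator, boundary cut-off or estimate for the pressure error is needed.
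\end{abstract}

\section{Introduction and Main Results}

The aim of this paper is to simplify the proof of the sharp convergence rate for the Dirichlet problem
\begin{equation}\label{stokes}
\left\{
\begin{aligned}
-\dv\big(A(x/\e)\nabla u_\e\big)+\nabla p_\e&=F &\quad&\text{in }\Omega,\\
\dv u_\e&=g &&\text{in }\Omega,\\
u_\e&=f &&\text{on }\partial\Omega.
\end{aligned}
\right.
\end{equation}
Here $\e>0$, $\Omega\subset\R^d$ is a bounded domain with outer unit normal $\nu$, and the data satisfy
\begin{equation}\label{compat}
\int_\Omega g=\int_{\partial\Omega}f\cdot\nu .
\end{equation}
The tensor $A=(a_{ij}^{\alpha\beta})$ acts on $d\times d$ matrices by $(A\xi)_i^\alpha=a_{ij}^{\alpha\beta}\xi_j^\beta$, with summation over repeated indices. It is real and measurable, and it need not be symmetric. We assume that, for some $\mu>0$,
\begin{equation}\label{coeff}
A(y)\xi\cdot\xi\ge\mu|\xi|^2,\qquad |A(y)\xi|\le\mu^{-1}|\xi|,\qquad A(y+z)=A(y)
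\end{equation}
for all $y\in\R^d$, $\xi\in\R^{d\times d}$ and $z\in\Z^d$.\footnote{In \cite{Gu}, $A$ is assumed bounded and the upper bound is written for $A\xi\cdot\xi$. This describes the same class of tensors. We follow the usual convention that $\mu$ also controls $\|A\|_\infty$, which the corrector bounds in \cite{Gu} already require. Indeed, let $\xi=\nabla(y_2e^1)$, $\eta=\nabla(y_1e^2)$ and $A\zeta=\zeta+t\sin(2\pi y_1)\{(\zeta\cdot\xi)\eta-(\zeta\cdot\eta)\xi\}$. Then $A\zeta\cdot\zeta=|\zeta|^2$ for every $t$, while the solution of \eqref{cell} has $\nabla\chi_\xi=-t\sin(2\pi y_1)\eta$.}

The homogenized problem is \eqref{stokes} with $A(x/\e)$ replaced by the constant tensor $\widehat A$ in \eqref{Ahat}; see \cite{BLP,GS}. We denote its solution by $(u_0,p_0)$. The theorem to be proved is the main result of S.~Gu \cite[Theorem 1.1]{Gu}.

\begin{theorem}\label{main}
Assume that $\Omega$ is a bounded $C^{1,1}$ domain and that \eqref{coeff} holds. Let $F\in L^2(\Omega;\R^d)$, and let $g\in H^1(\Omega)$ and $f\in H^{3/2}(\partial\Omega;\R^d)$ satisfy \eqref{compat}. Then the weak solutions of \eqref{stokes} and of the homogenized problem satisfy
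\begin{equation}\label{L2}
\|u_\e-u_0\|_{L^2(\Omega)}\le C\e\|u_0\|_{H^2(\Omega)}
\end{equation}
for every $\e>0$, with $C=C(d,\mu,\Omega)$.
\end{theorem}

On the way we obtain an $H^1$ estimate. It corresponds to the velocity estimate in \cite[Theorem 1.2]{Gu}, but our correction term is different: it is divergence free and vanishes near $\partial\Omega$.

\begin{theorem}\label{energy}
Under the assumptions of Theorem \ref{main}, let $k$ be given by \eqref{kR} with $u=u_0$. Then
\begin{equation}\label{H1}
\|\nabla(u_\e-u_0-k)\|_{L^2(\Omega)}\le C\sqrt\e\,\|u_0\|_{H^2(\Omega)}.
\end{equation}
\end{theorem}

Let us recall the earlier proofs. For scalar elliptic equations, \eqref{L2} is due to Griso \cite{Griso}, who combined periodic unfolding with duality. Suslina \cite{Suslina} proved it for elliptic systems by means of Steklov smoothing (see also \cite{ZP}), and Gu \cite{Gu} carried her argument over to Stokes systems. Shen and Zhuge \cite{SZ} shortened the elliptic proof by estimating the residual of the two-scale expansion separately in the interior and in a boundary layer. This more direct scheme appears for Stokes systems in the work of Gu \cite{GuN} on Neumann problems and of Xu \cite{Xu} on Lipschitz domains with symmetric coefficients. Wang \cite{Wang} recently used it for Lam\'e--Stokes systems.

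The proofs for Stokes systems in \cite{Gu,GuN,Xu} need a smoothing operator with its estimates, and cut-off functions at the boundary. They rewrite the error equation term by term, using dual correctors obtained from a second Stokes problem on the cell. Since their expansions do not preserve the divergence, they must also estimate the pressure. Finally, they homogenize an oscillating adjoint problem.

We keep the outline of \cite{SZ}, an approximation followed by duality, and replace these tools by one observation. \emph{A periodic divergence-free field with mean zero is the sum of the integer translates of a compactly supported divergence-free field.} We apply this to the corrector and to its stress. We then keep the pieces that lie in $\Omega$, and weight each of them by the local average of $\nabla u_0$. The resulting approximation has exactly the right divergence and boundary values, so the pressure drops out. Its residual depends locally on $\nabla u_0$, and in the interior it vanishes when $\nabla u_0$ is constant. The Poincar\'e inequality therefore bounds the residual, and its individual terms never have to be computed.

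Several ingredients are borrowed. The potential in Lemma \ref{split} is the classical one from which flux correctors are built \cite{JKO}, and cutting off a potential to keep a field solenoidal is a familiar device in fluid mechanics. Expansions based on local averages occur in \cite{Griso,FN}. Lozinski \cite{Loz} uses the same averages as we do for Stokes flow in perforated domains, and points out that they make an extension and a separate cut-off unnecessary. The subtraction of a constant in Section 3 and the duality in Section 4 are the Bramble--Hilbert and Aubin--Nitsche arguments of finite element theory \cite{Ciarlet}. What appears to be new is the splitting of both the corrector and its stress before the expansion is formed.

Section 2 contains the standard background and the splitting lemma. Theorem \ref{energy} is proved in Section 3, and Theorem \ref{main} in Section 4.

We write $Y=[0,1)^d$, $Q=(-1,1)^d$, $A^\e(x)=A(x/\e)$ and $\|\cdot\|_E=\|\cdot\|_{L^2(E)}$. Periodic means $\Z^d$-periodic, $I$ is the identity matrix, and $(\dv M)^\alpha=\partial_iM_i^\alpha$ for a matrix field $M$. Constants $C$ depend only on $d$, $\mu$ and $\Omega$.

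\section{Preliminaries}

\subsection{Stokes systems and correctors}

Let $V=\{\psi\in H^1_0(\Omega;\R^d):\dv\psi=0\}$. The velocities $u_\e$ and $u_0$ have the same divergence and the same trace. Subtracting their weak formulations, we get
\begin{equation}\label{weak}
u_\e-u_0\in V,\qquad
\int_\Omega A^\e\nabla u_\e\cdot\nabla\psi=\int_\Omega\widehat A\nabla u_0\cdot\nabla\psi
\quad\text{for all }\psi\in V.
\end{equation}

We recall the definition of $\widehat A$ from \cite{BLP,GS}. For $\xi\in\R^{d\times d}$, let $(\chi_\xi,\pi_\xi)$ be the periodic solution with mean zero of
\begin{equation}\label{cell}
-\dv\big(A(\xi+\nabla\chi_\xi)\big)+\nabla\pi_\xi=0,\qquad \dv\chi_\xi=0\qquad\text{in }\R^d .
\end{equation}
It is linear in $\xi$, and the energy estimate gives $\|\chi_\xi\|_{H^1(Y)}+\|\pi_\xi\|_Y\le C|\xi|$. Set
\begin{equation}\label{Ahat}
\widehat A\xi=\int_Y A(\xi+\nabla\chi_\xi).
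\end{equation}
Testing \eqref{cell} with $\chi_\eta$ gives the equivalent formula $\widehat A\xi\cdot\eta=\int_YA(\xi+\nabla\chi_\xi)\cdot(\eta+\nabla\chi_\eta)$. Hence $\widehat A\xi\cdot\xi\ge\mu|\xi|^2$ and $|\widehat A|\le C$. All of this applies equally to the adjoint tensor $A^*$, which also satisfies \eqref{coeff}.

The only regularity result we use concerns constant coefficients. It is the classical $H^2$ estimate (see e.g.\ \cite{GM}), on which \cite{Gu} relies as well. Its version with inhomogeneous data shows that $u_0\in H^2(\Omega;\R^d)$ in Theorem \ref{main}.

\begin{prop}\label{reg}
Let $\Omega$ be a bounded $C^{1,1}$ domain, and let $B$ be a constant tensor with $B\xi\cdot\xi\ge\mu|\xi|^2$ and $|B|\le\Lambda$. For $H\in L^2(\Omega;\R^d)$, the unique $v\in V$ such that $\int_\Omega B\nabla v\cdot\nabla\psi=\int_\Omega H\cdot\psi$ for all $\psi\in V$ satisfies $\|v\|_{H^2(\Omega)}\le C(d,\mu,\Lambda,\Omega)\|H\|_\Omega$.
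\end{prop}

We also need the standard estimate on the layer $\Omega_r=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<r\}$:
\begin{equation}\label{layer}
\|h\|_{\Omega_r}\le C\sqrt r\,\|h\|_{H^1(\Omega)}\qquad\text{for all }r>0 .
\end{equation}
Only small $r$ needs an argument. In a chart where $\Omega$ lies above a Lipschitz graph, consider the vertical segments $J$ of a fixed length that start on the graph. The set $J\cap\Omega_r$ has length at most $Cr$, and $\sup_J|h|^2\le C\int_J(|h|^2+|\nabla h|^2)$. Integrating over the segments and summing over finitely many charts gives \eqref{layer}.

\subsection{Splitting a periodic divergence-free field}

Fix $\theta\in C_0^\infty(Q)$ with $\sum_{z\in\Z^d}\theta(y-z)=1$ on $\R^d$.

\begin{lemma}\label{split}
Let $s\in\{0,1\}$, and let $h\in H^s_{\rm loc}(\R^d;\R^d)$ be periodic, with $\dv h=0$ and $\int_Yh=0$. There is a field $Th$, linear in $h$ and compactly supported in $Q$, such that
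\[
\dv Th=0,\qquad \sum_{z\in\Z^d}(Th)(y-z)=h(y),\qquad \|Th\|_{H^s(\R^d)}\le C\|h\|_{H^s(Y)} .
\]
\end{lemma}

\begin{proof}
Let $N$ be the periodic solution with mean zero of $\Delta N=h$. By Fourier series, $\dv N=0$ and $\|N\|_{H^{s+2}(Y)}\le C\|h\|_{H^s(Y)}$. Put
\[
Th=(\Delta-\nabla\dv)(\theta N).
\]
The support property and the bound are clear, and $\dv(\Delta-\nabla\dv)=0$. The translates of $\theta N$ add up to $N$, so those of $Th$ add up to $(\Delta-\nabla\dv)N=h$.
\end{proof}

By \eqref{cell} and \eqref{Ahat}, the periodic matrix field
\[
b_\xi=A(\xi+\nabla\chi_\xi)-\widehat A\xi-\pi_\xi I
\]
has divergence zero and mean zero. We apply the lemma to $\chi_\xi$ with $s=1$, and to each of the vector fields $b_\xi^\alpha$ with $s=0$. Define
\begin{equation}\label{pieces}
\kappa_\xi=T\chi_\xi,\qquad \sigma_\xi=Tb_\xi+\theta\pi_\xi I,\qquad G_\xi=A\nabla\kappa_\xi-\sigma_\xi .
\end{equation}
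These fields are linear in $\xi$ and compactly supported in $Q$, and
\begin{equation}\label{size}
\dv\kappa_\xi=0,\qquad \|\kappa_\xi\|_{H^1(\R^d)}+\|G_\xi\|_{\R^d}\le C|\xi| .
\end{equation}
Since $\dv Tb_\xi=0$, we have
\begin{equation}\label{orth}
\int_{\R^d}\sigma_\xi\cdot\nabla\psi=\int_{\R^d}\theta\pi_\xi\dv\psi\qquad\text{for all }\psi\in H^1(\R^d;\R^d).
\end{equation}
Since $A$ and $\pi_\xi$ are periodic, we also have
\begin{equation}\label{sum}
\sum_{z\in\Z^d}G_\xi(y-z)=\big(A\nabla\chi_\xi-b_\xi-\pi_\xi I\big)(y)=\big(\widehat A-A(y)\big)\xi .
\end{equation}

\section{The rate for $u_\e$ in $H^1$}

For $z\in\Z^d$, let $Q_z=\e(z+Q)$ and $Q_z'=\e(z+2Q)$. The cubes $Q_z$ cover $\R^d$. The cubes $Q'_z$ have bounded overlap, and their diameter is
\[
r=4\sqrt d\,\e .
\]
Write $z\sim n$ if $Q_z$ meets $Q_n$. For each $n$ there are $3^d$ such $z$, and they satisfy $Q_z\subset Q_n'$.

Let $u\in H^2(\Omega;\R^d)$ and $Z=\{z\in\Z^d:Q_z\subset\Omega\}$. For $z\in Z$, let $\xi_z$ be the average of $\nabla u$ over $Q_z$. We define the correction $k$ and the residual $R$ on $\Omega$ by
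\begin{equation}\label{kR}
k=\e\sum_{z\in Z}\kappa_{\xi_z}(x/\e-z),\qquad
R=(A^\e-\widehat A)\nabla u+\sum_{z\in Z}G_{\xi_z}(x/\e-z).
\end{equation}

\begin{lemma}\label{key}
The field $k$ belongs to $V$, and
\begin{equation}\label{res}
\int_\Omega A^\e\nabla(u+k)\cdot\nabla\psi=\int_\Omega\widehat A\nabla u\cdot\nabla\psi+\int_\Omega R\cdot\nabla\psi
\qquad\text{for all }\psi\in V.
\end{equation}
Moreover,
\begin{align}
\|k\|_\Omega+\e\|\nabla(u+k)\|_\Omega+\|R\|_{\Omega\setminus\Omega_r}&\le C\e\|u\|_{H^2(\Omega)},\label{in}\\
\|\nabla(u+k)\|_{\Omega_r}+\|R\|_\Omega&\le C\sqrt\e\,\|u\|_{H^2(\Omega)}.\label{bd}
\end{align}
\end{lemma}

\begin{proof}
Each term of $k$ is a divergence-free $H^1$ field with compact support in $\Omega$, so $k\in V$. By \eqref{pieces} and the periodicity of $A$,
\begin{equation}\label{stress}
A^\e\nabla(u+k)=\widehat A\nabla u+R+\sum_{z\in Z}\sigma_{\xi_z}(x/\e-z).
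\end{equation}
Extend $\psi\in V$ by zero. By \eqref{orth} and scaling, every term of the last sum is orthogonal to $\nabla\psi$. This proves \eqref{res}.

Let $\Gamma$ stand for $\kappa$, $\nabla\kappa$ or $G$. For $z\in Z$ and any constant matrix $\xi$, \eqref{size} and the Cauchy--Schwarz inequality give
\begin{equation}\label{one}
\|\Gamma_{\xi_z-\xi}(\cdot/\e-z)\|_{\R^d}\le C\e^{d/2}|\xi_z-\xi|\le C\|\nabla u-\xi\|_{Q_z}.
\end{equation}
On $Q_n$, only the terms with $z\sim n$ contribute to \eqref{kR}. Taking $\xi=0$ in \eqref{one}, we find for every $n\in\Z^d$ that
\[
\e^{-1}\|k\|_{Q_n\cap\Omega}+\|\nabla(u+k)\|_{Q_n\cap\Omega}+\|R\|_{Q_n\cap\Omega}\le C\|\nabla u\|_{Q_n'\cap\Omega}.
\]
Squaring and summing over all $n$ bounds the first two terms of \eqref{in}. If we sum only over the cubes $Q_n$ that meet $\Omega_r$, then $Q_n'\cap\Omega\subset\Omega_{2r}$, and \eqref{layer} gives
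\begin{equation}\label{near}
\|\nabla(u+k)\|_{\Omega_r}+\|R\|_{\Omega_r}\le C\|\nabla u\|_{\Omega_{2r}}\le C\sqrt\e\,\|u\|_{H^2(\Omega)}.
\end{equation}

Now suppose that $Q_n$ meets $\Omega\setminus\Omega_r$. Then $Q_n'\subset\Omega$, so every $z\sim n$ lies in $Z$. By \eqref{sum}, we may subtract any constant matrix $\xi$ in the formula for $R$:
\[
R=(A^\e-\widehat A)(\nabla u-\xi)+\sum_{z\sim n}G_{\xi_z-\xi}(x/\e-z)\qquad\text{on }Q_n .
\]
Let $\xi$ be the average of $\nabla u$ over $Q_n'$. Then \eqref{one} and the Poincar\'e inequality yield
\[
\|R\|_{Q_n}\le C\|\nabla u-\xi\|_{Q_n'}\le C\e\|\nabla^2u\|_{Q_n'}.
\]
Squaring and summing over these $n$ completes the proof of \eqref{in}. Finally, $\Omega\setminus\Omega_r$ is empty unless $\e\le\operatorname{diam}\Omega$, and in that case $\e\le C\sqrt\e$. Thus \eqref{bd} follows from \eqref{in} and \eqref{near}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{energy}]
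Take $u=u_0$ in \eqref{kR}, and set $w=u_\e-u_0-k$. By \eqref{weak} and \eqref{res}, $w\in V$ and
\begin{equation}\label{err}
\int_\Omega A^\e\nabla w\cdot\nabla\psi=-\int_\Omega R\cdot\nabla\psi\qquad\text{for all }\psi\in V.
\end{equation}
The choice $\psi=w$ gives $\mu\|\nabla w\|_\Omega\le\|R\|_\Omega$, and \eqref{H1} follows from \eqref{bd}.
\end{proof}

\section{The rate for $u_\e$ in $L^2$}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $k$, $R$ and $w$ be as in the preceding proof. By Proposition \ref{reg}, there is $v\in V$ such that
\[
\int_\Omega\widehat{A^*}\nabla v\cdot\nabla\psi=\int_\Omega w\cdot\psi\quad\text{for all }\psi\in V,
\qquad \|v\|_{H^2(\Omega)}\le C\|w\|_\Omega .
\]
Let $k_*$ and $R_*$ be defined by \eqref{kR} with $(A^*,v)$ in place of $(A,u)$. We use \eqref{res} for $(A^*,v)$ with $\psi=w$, and then \eqref{err} with $\psi=v+k_*\in V$:
\[
\begin{aligned}
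\|w\|_\Omega^2=\int_\Omega\widehat{A^*}\nabla v\cdot\nabla w
&=\int_\Omega A^\e\nabla w\cdot\nabla(v+k_*)-\int_\Omega R_*\cdot\nabla w\\
&=-\int_\Omega R\cdot\nabla(v+k_*)-\int_\Omega R_*\cdot\nabla w .
\end{aligned}
\]
Splitting the first integral on the last line over $\Omega\setminus\Omega_r$ and $\Omega_r$, we obtain
\[
\|w\|_\Omega^2\le\|R\|_{\Omega\setminus\Omega_r}\|\nabla(v+k_*)\|_\Omega
+\|R\|_\Omega\|\nabla(v+k_*)\|_{\Omega_r}+\|R_*\|_\Omega\|\nabla w\|_\Omega .
\]
By \eqref{in}, \eqref{bd} and \eqref{H1}, the three products have orders $\e\cdot1$, $\sqrt\e\cdot\sqrt\e$ and $\sqrt\e\cdot\sqrt\e$. Hence
\[
\|w\|_\Omega^2\le C\e\|u_0\|_{H^2(\Omega)}\|v\|_{H^2(\Omega)}\le C\e\|u_0\|_{H^2(\Omega)}\|w\|_\Omega .
\]
Since $u_\e-u_0=w+k$, and $\|k\|_\Omega\le C\e\|u_0\|_{H^2(\Omega)}$ by \eqref{in}, this proves \eqref{L2}.
\end{proof}

\begin{remark}
A rate for the pressure can be read off afterwards. Let $q=\sum_{z\in Z}(\theta\pi_{\xi_z})(x/\e-z)$, with $u=u_0$. For every $\psi\in H^1_0(\Omega;\R^d)$, the two weak formulations, \eqref{stress} and \eqref{orth} give
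\[
\int_\Omega(p_\e-p_0-q)\dv\psi=\int_\Omega(A^\e\nabla w+R)\cdot\nabla\psi .
\]
The inequality $\inf_{c\in\R}\|p-c\|_\Omega\le C\|\nabla p\|_{H^{-1}(\Omega)}$ (see \cite{Temam}), together with \eqref{H1} and \eqref{bd}, then shows that $\inf_{c\in\R}\|p_\e-p_0-q-c\|_\Omega\le C\sqrt\e\,\|u_0\|_{H^2(\Omega)}$.
\end{remark}

\end{document}
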